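\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{con}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\F}{\mathcal F}
\newcommand{\g}{\mathfrak g}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\allowdisplaybreaks

\title{Theta Functions, Elliptic Difference Operators,\\
and the Jimbo--Kojima Conjecture on Deformed $W$-Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
To every affine Dynkin diagram we attach an identity between two sums of products of theta functions. It implies that the non-local integrals of motion of the deformed $W$-algebras of types $E_6$, $E_7$ and $E_8$ commute, as conjectured by Jimbo and Kojima. It also gives commuting integrals of motion in all non-simply-laced types. For generic parameters, each of these families contains infinitely many algebraically independent operators. A further consequence is an analogue, for each affine diagram, of the commuting elliptic difference operators of Ruijsenaars.

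\medskip\noindent
\emph{Key words:} theta functions; deformed $W$-algebras; integrals of motion; difference operators

\noindent
\emph{2020 Mathematics Subject Classification:} 17B69; 33E05; 81R12
\end{abstract}

\section{Introduction}

Whether the Hamiltonians of an elliptic quantum system commute is usually a question about theta functions. For $0<\abs p<1$ write
\[
(z;p)_\infty=\prod_{k\geq0}(1-zp^k),\qquad
\theta(z)=\theta(z;p)=(z;p)_\infty(p/z;p)_\infty,
\]
and put $[N]=\{1,\dots,N\}$. The basic example is
\begin{equation}\label{Ru}
\sum_{\substack{I\subseteq[N]\\ \abs I=k}}\,\prod_{\substack{a\in I\\ b\notin I}}
\frac{\theta(ux_b/x_a)\theta(vx_b/x_a)}{\theta(x_b/x_a)\theta(uvx_b/x_a)}
=\sum_{\substack{I\subseteq[N]\\ \abs I=N-k}}\,\prod_{\substack{a\in I\\ b\notin I}}
\frac{\theta(ux_b/x_a)\theta(vx_b/x_a)}{\theta(x_b/x_a)\theta(uvx_b/x_a)}.
\end{equation}
A second example has two sets of variables. Let $p=q^2$, $\eta(z)=\theta(qstz)\theta(qtz/s)$ and $\zeta(z)=\theta(1/z)\theta(t^2z)$. If $f$ and $g$ are holomorphic solutions on $\C^*$ of the same equation $f(pz)=cz^{-2}f(z)$, then
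\begin{equation}\label{A1}
\sum_{\substack{I,J\subseteq[N]\\ \abs I=\abs J=k}}
f\biggl(\frac{\prod_{a\in I}x_a}{\prod_{a\in J}y_a}\biggr)
g\biggl(\frac{\prod_{b\notin I}x_b}{\prod_{b\notin J}y_b}\biggr)
\frac{\prod_{a\in I,\,b\notin J}\eta(y_b/x_a)\prod_{a\in J,\,b\notin I}\eta(x_b/y_a)}
{\prod_{a\in I,\,b\notin I}\zeta(x_b/x_a)\prod_{a\in J,\,b\notin J}\zeta(y_b/y_a)}
\end{equation}
is invariant under $(k,f,g)\mapsto(N-k,g,f)$.

Ruijsenaars \cite{R} proved \eqref{Ru} in order to show that his elliptic difference operators commute. The identity also underlies the commutative shuffle algebra of \cite{FHHSY} and, with an identity of Kajihara and Noumi \cite{KN}, the deformed Ruijsenaars operators of \cite{HLNR}. Langer, Schlosser and Warnaar \cite{LSW} found a transformation for subset sums with the same pair interaction as \eqref{Ru}, and deduced from it a conjecture of Kawanaka on Macdonald polynomials. The symmetry of \eqref{A1} is due to Feigin, Kojima, Shiraishi and Watanabe \cite{FKSW1}. It expresses the commutativity of the non-local integrals of motion of the deformed Virasoro algebra, and its two sets of variables belong to the two nodes of the diagram $A_1^{(1)}$. It was extended to $A_l^{(1)}$ in \cite{FKSW2,KS} and to $D_l^{(1)}$ by Jimbo and Kojima \cite{JK}.

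Now fix any affine Dynkin diagram, twisted or untwisted \cite{Kac}, with nodes $0,\dots,l$ and Cartan matrix $(A_{ij})$. Let $\delta=(\delta_0,\dots,\delta_l)$ be the vector of coprime positive integers with $\sum_jA_{ij}\delta_j=0$. Choose vectors $\al_0,\dots,\al_l$ spanning an $l$-dimensional Euclidean space, the longest having squared length $2$, such that
\[
A_{ij}=r_i(\al_i,\al_j),\qquad r_i=\frac{2}{(\al_i,\al_i)},\qquad \sum_j\delta_j\al_j=0 .
\]
The $r_i$ lie in $\{1,2,3,4\}$, and of any two of them the smaller divides the larger. For $i\neq j$ let
\[
r_{ij}=\min(r_i,r_j),\qquad e_{ij}=-r_{ij}(\al_i,\al_j).
\]
Thus $e_{ij}$ is $1$ for adjacent nodes and $0$ otherwise, except that $e_{01}=2$ for $A_1^{(1)}$. For $0<\abs q<1$ and $t\in\C^*$ put $q_i=q^{r_i}$, $q_{ij}=q^{r_{ij}}$ and
\begin{equation}\label{kappa}
\kappa_{ii}(z)=\frac{1}{\theta(tz;q_i^2)\,\theta(t/z;q_i^2)},\qquad
\kappa_{ij}(z)=\theta(q_{ij}z;q_{ij}^2)^{e_{ij}}\quad(i\neq j).
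\end{equation}

Points of $(\C^*)^{l+1}$ are multiplied componentwise, and $u^m=(u^{m_0},\dots,u^{m_l})$ for $u\in\C^*$ and $m\in\Z^{l+1}$. For $c\in(\C^*)^{l+1}$ let $\Theta_c$ be the space of holomorphic functions $f$ on $(\C^*)^{l+1}$ such that
\begin{equation}\label{Theta}
f(z_0,\dots,q_i^2z_i,\dots,z_l)=c_i\,f(z)\prod_{j}z_j^{-A_{ij}},\qquad f(u^\delta z)=f(z)
\end{equation}
for all $i$ and $u$. These are theta functions of level one.

A \emph{coloured set} is a finite set $X$ with a map $a\mapsto\bar a$ to $\{0,\dots,l\}$. For $I\subseteq X$, the vector $\abs I\in\Z_{\geq0}^{l+1}$ counts the elements of $I$ of each colour. Given variables $x_a$ for $a\in X$, we write $x_I\in(\C^*)^{l+1}$ for the point whose $i$th coordinate is $\prod_{a\in I,\,\bar a=i}x_a$. Everything in this paper rests on the next theorem.

\begin{thm}\label{main}
Let $m,n\in\Z_{\geq0}^{l+1}$ with $m-n\in\Z\delta$, and let $X$ be a coloured set with $\abs X=m+n$. For every $c$ and all $f,g\in\Theta_c$,
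\begin{multline*}
\sum_{\substack{I\subseteq X\\ \abs I=m}}
f(t^{-m}x_I)\,g(t^{n}x_{X\setminus I})
\prod_{\substack{a\in I\\ b\notin I}}\kappa_{\bar a\bar b}(tx_b/x_a)\\
=\sum_{\substack{I\subseteq X\\ \abs I=n}}
g(t^{-n}x_I)\,f(t^{m}x_{X\setminus I})
\prod_{\substack{a\in I\\ b\notin I}}\kappa_{\bar a\bar b}(tx_b/x_a)
\end{multline*}
as meromorphic functions of $t$ and the $x_a$.
\end{thm}

The simplest non-trivial case has two variables $x,y$ of the same colour $i$. Regard $f$ and $g$ as functions of $z_i$ alone and put $p=q_i^2$. Both then satisfy $f(pz)=c'z^{-2}f(z)$ for one constant $c'$, and the theorem says that
\[
\frac{f(x/t)g(ty)-g(x/t)f(ty)}{\theta(x/y)\theta(t^2y/x)}
+\frac{f(y/t)g(tx)-g(y/t)f(tx)}{\theta(y/x)\theta(t^2x/y)}=0 .
\]
This follows from the addition formula, by which $f(x)g(y)-g(x)f(y)$ is a constant multiple of $y\,\theta(x/y)\theta(xy/c')$. At the other extreme, the case $m=n=\delta$ of $E_8^{(1)}$ has $60$ variables and more than $3\cdot10^{13}$ terms on each side.

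We prove Theorem~\ref{main} by the method of \cite[Section~2]{LSW}. There the difference of two subset sums is viewed as a function of one variable. Its residues are smaller instances of the same difference with shifted parameters, and Liouville's theorem reduces the identity to a single evaluation. Two choices make this work for all diagrams at once. The variable we use is the coupling $t$, and we allow vectors $m,n$ that are not multiples of $\delta$. The shifts by powers of $t$ inside $f$ and $g$ make this larger family of identities closed under taking residues.

Our main application is to the deformed $W$-algebras $W_{q,t}(\g)$ of Frenkel and Reshetikhin \cite{FR}. For simply-laced $\g$, Jimbo and Kojima \cite{JK} defined non-local integrals of motion $G_M(f)$, where $M\geq1$ and $f$ is a theta function of level one. These are operators on a Fock space, given by integrals of products of screening currents; see \eqref{Gdef} below. They proved commutativity in types $A$ and $D$ and left the remaining types open.

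\begin{con}[Jimbo--Kojima]\label{con}
For the diagrams $E_6^{(1)}$, $E_7^{(1)}$ and $E_8^{(1)}$,
\begin{equation}\label{comm}
[G_M(f),G_N(g)]=0\qquad\text{for all }M,N\geq1\text{ and }f,g\in\Theta_c .
\end{equation}
\end{con}

The definition of $G_M(f)$ extends to all affine diagrams, and Theorem~\ref{main} gives the following.

\begin{thm}\label{thmcon}
The relations \eqref{comm} hold for every affine Dynkin diagram. In particular, Conjecture~\ref{con} holds.
\end{thm}

The commuting algebras obtained in this way are large.

\begin{thm}\label{thmind}
Fix $0<q<1$. For all but countably many $t\in(q,1)$, and for any non-zero $f_1,f_2,\ldots\in\Theta_c$, the operators $G_1(f_1),G_2(f_2),\dots$ are algebraically independent.
\end{thm}

In type $A$, commutativity also has an explanation through transfer matrices of quantum toroidal algebras \cite{FJM}. Integrals of motion of a different, local, kind were constructed in \cite{FJMV} for all non-exceptional affine diagrams other than $D^{(2)}_{l+1}$. We know of no earlier proof of commutativity, for either kind, in any exceptional type.

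Theorem~\ref{thmcon} uses only the case $m,n\in\Z\delta$ of Theorem~\ref{main}. The other cases are used in Section~\ref{secdiff} to construct commuting difference operators.

\section{Proof of Theorem~\ref{main}}

\subsection{Preliminary remarks}

We use the relations
\begin{equation}\label{thetarel}
\theta(p/z;p)=\theta(z;p),\qquad
\theta(p^kz;p)=(-z)^{-k}p^{-k(k-1)/2}\,\theta(z;p)\quad(k\in\Z).
\end{equation}
They imply, for all $i$ and $j$,
\begin{gather}
\kappa_{ij}(z)=\kappa_{ji}(1/z),\label{ksym}\\
\kappa_{ji}(q_i^2z)=(-q_iz)^{A_{ij}}\kappa_{ji}(z).\label{kshift}
\end{gather}
To check \eqref{kshift} for $i\neq j$, take $p=q_{ij}^2$ and $k=r_i/r_{ij}$ in \eqref{thetarel}, and note that $ke_{ij}=-A_{ij}$. For $i=j$, the two theta functions in the denominator of $\kappa_{ii}$ are multiplied by $-1/(tz)$ and $-t/(q_i^2z)$.

We need two properties of the spaces $\Theta_c$. First, if $f\in\Theta_c$ and $y\in(\C^*)^{l+1}$, then
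\begin{equation}\label{rescale}
z\mapsto f(yz)\quad\text{belongs to }\Theta_{c'},\qquad c_i'=c_i\prod_jy_j^{-A_{ij}} .
\end{equation}
Second, let $R=\max_ir_i$ and $P=q^{2R}$, and write $\al(\nu)=\sum_i\nu_i\al_i$ for $\nu\in\Z^{l+1}$. Since $P=(q_i^2)^{R/r_i}$ with $R/r_i$ an integer, iterating \eqref{Theta} gives
\begin{equation}\label{iter}
f(P^\nu z)=\sigma_\nu\,f(z)\prod_jz_j^{-R(\al(\nu),\al_j)} .
\end{equation}
The constant $\sigma_\nu\neq0$ is the same for all $f\in\Theta_c$.

Liouville's theorem will be used in the following form.

\begin{lem}\label{liou}
Let $F$ be holomorphic on $\C^*$ and satisfy $F(Pt)=Ct^DF(t)$, where $C\neq0$ and $D\geq0$ is an integer. If $F(1)=0$, then $F=0$.
\end{lem}

\begin{proof}
Suppose $F\neq0$. Choose $\varrho$ with $\abs P\varrho<1<\varrho$ such that $F$ has no zero on $\abs t=\varrho$. The winding number of $F$ along $\abs t=\abs P\varrho$ exceeds that along $\abs t=\varrho$ by $D$. So $F$ has $-D\leq0$ zeros between the two circles, which contradicts $F(1)=0$.
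\end{proof}

\subsection{Proof of Theorem~\ref{main}}\label{secproof}

Write
\[
K(I)=\prod_{a\in I,\ b\in X\setminus I}\kappa_{\bar a\bar b}(tx_b/x_a).
\]
Because $m-n\in\Z\delta$, the factors $t^{\pm m}$ and $t^{\pm n}$ are interchangeable inside $f$ and $g$. The difference of the two sides of the theorem is therefore
\begin{equation}\label{Fdef}
F=\sum_{\abs I=m}f(t^{-m}x_I)g(t^mx_{X\setminus I})K(I)
-\sum_{\abs I=n}g(t^{-m}x_I)f(t^mx_{X\setminus I})K(I).
\end{equation}
We show that $F=0$ by induction on the number of elements of $X$, for all $c$ simultaneously. If $X$ is empty, the two sums consist of the same single term.

\medskip\noindent
\emph{Step 1: quasi-periodicity in $x_a$.}
Let $a\in X$ have colour $i$, and put
\[
d=\sum_jA_{ij}m_j=\sum_jA_{ij}n_j .
\]
Replace $x_a$ by $q_i^2x_a$ in any term of \eqref{Fdef}. By \eqref{Theta}, \eqref{ksym} and \eqref{kshift}, the term is multiplied by
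\begin{align*}
&c_i\,t^{d}\prod_{b\in I}x_b^{-A_{i\bar b}}\cdot\prod_{b\notin I}\Bigl(-\frac{q_ix_a}{tx_b}\Bigr)^{A_{i\bar b}}
&&\text{if }a\in I,\\
&c_i\,t^{-d}\prod_{b\notin I}x_b^{-A_{i\bar b}}\cdot\prod_{b\in I}\Bigl(-\frac{q_itx_a}{x_b}\Bigr)^{A_{i\bar b}}
&&\text{if }a\notin I.
\end{align*}
The sum of the $A_{i\bar b}$ over $I$, and also over $X\setminus I$, equals $d$. Hence both multipliers equal
\begin{equation}\label{xmult}
c_i(-q_ix_a)^d\prod_{b\in X}x_b^{-A_{i\bar b}} .
\end{equation}
So $F$ itself is multiplied by \eqref{xmult}, which is non-zero and independent of $t$.

\medskip\noindent
\emph{Step 2: quasi-periodicity in $t$.}
Put $\al=\al(m)=\al(n)$, and replace $t$ by $Pt$, keeping $f$, $g$ and the $x_a$ fixed. Recall that
\begin{equation}\label{kii}
\kappa_{ii}(tw)=\frac1{\theta(t^2w;q_i^2)\,\theta(1/w;q_i^2)} .
\end{equation}
By \eqref{thetarel}, the function $\kappa_{ij}(tw)$ is multiplied by
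\[
\rho_{ij}\,(tw)^{R(\al_i,\al_j)}\quad\text{if }i\neq j,\qquad
\rho_{ii}\,(t^2w)^{R(\al_i,\al_i)}\quad\text{if }i=j,
\]
where the non-zero constants $\rho_{ij}=\rho_{ji}$ depend only on $q$. Let $\rho=\prod_{i,j}\rho_{ij}^{m_in_j}$. Whether $\abs I=m$ or $\abs I=n$, the product $K(I)$ is multiplied by
\[
\rho\;t^{R(\al,\al)+R\sum_i(\al_i,\al_i)m_in_i}
\prod_{a\in I}x_a^{-R(\al,\al_{\bar a})}\prod_{b\notin I}x_b^{R(\al,\al_{\bar b})} .
\]
By \eqref{iter}, the product of the two functions in front of $K(I)$ is multiplied by
\[
\sigma_m\sigma_{-m}\;t^{-2R(\al,\al)}
\prod_{a\in I}x_a^{R(\al,\al_{\bar a})}\prod_{b\notin I}x_b^{-R(\al,\al_{\bar b})} .
\]
The powers of the $x_a$ cancel. Since $(\al,\al)=\sum_{i,j}(\al_i,\al_j)m_in_j$, we obtain
\begin{equation}\label{tmult}
F(Pt)=\rho\,\sigma_m\sigma_{-m}\,t^DF(t),\qquad
D=-R\sum_{i\neq j}(\al_i,\al_j)m_in_j .
\end{equation}
Here $D$ is a non-negative integer, because $R(\al_i,\al_j)$ is a non-positive integer for $i\neq j$.

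\medskip\noindent
\emph{Step 3: the residues vanish.}
Call $x$ \emph{generic} if the ratios $x_a/x_b$, taken over ordered pairs of distinct elements of $X$, have distinct non-trivial classes in $\C^*/q^{2\Z}$. Generic points are dense, and they remain generic under the shifts of Step~1.

Fix a generic $x$ and regard $F$ as a function of $t\in\C^*$. By \eqref{kii}, a pole can occur only at a point $t_0$ with
\[
t_0^2\in q_i^{2\Z}\,x_a/x_b
\]
for two distinct elements $a,b$ of some colour $i$. The pair $(a,b)$ is determined by $t_0$, so the pole is at most simple. By Step~1, multiplying $x_a$ by a power of $q_i^2$ does not change the set of poles of $F$. We may therefore assume that $t_0^2=x_a/x_b$, and write
\[
x_a=t_0u,\qquad x_b=u/t_0 .
\]

A term of \eqref{Fdef} can be singular at $t_0$ only if $a\in I$ and $b\notin I$. There is no such term if $m_i=0$ or $n_i=0$. Otherwise let $\epsilon$ be the $i$th unit vector, and put
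\[
X'=X\setminus\{a,b\},\qquad I'=I\setminus\{a\},\qquad m'=m-\epsilon,\qquad n'=n-\epsilon .
\]
Each $h\in X'$ occurs together with $a$ or $b$ in exactly one factor of $K(I)$. At $t=t_0$ that factor is
\[
\kappa_{\bar hi}(t_0x_b/x_h)=\kappa_{\bar hi}(u/x_h)\quad\text{if }h\in I',\qquad
\kappa_{i\bar h}(t_0x_h/x_a)=\kappa_{i\bar h}(x_h/u)\quad\text{if }h\notin I' .
\]
By \eqref{ksym} the two values agree, and they are finite because $x$ is generic. Moreover,
\[
t_0^{-m}x_I=u^\epsilon\,t_0^{-m'}x_{I'},\qquad
t_0^{m}x_{X\setminus I}=u^\epsilon\,t_0^{m'}x_{X'\setminus I'} .
\]
Consequently
\begin{equation}\label{res}
\lim_{t\to t_0}\theta(t^2x_b/x_a;q_i^2)\,F(t)
=\frac{\widetilde F(t_0)}{\theta(x_a/x_b;q_i^2)}\prod_{h\in X'}\kappa_{\bar hi}(u/x_h)\Big|_{t=t_0},
\end{equation}
where $\widetilde F$ is the expression \eqref{Fdef} formed from $X'$, $m'$, $n'$ and the functions $f(u^\epsilon z)$, $g(u^\epsilon z)$. By \eqref{rescale} these two functions lie in a common space $\Theta_{c'}$, and $m'-n'=m-n\in\Z\delta$. The induction hypothesis gives $\widetilde F=0$. Hence \eqref{res} vanishes, and $F$ is holomorphic on $\C^*$.

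\medskip\noindent
\emph{Step 4: the value at $t=1$.}
For generic $x$ every term of \eqref{Fdef} is finite at $t=1$, and there $K(I)=K(X\setminus I)$ by \eqref{ksym}. The term indexed by $I$ in the first sum thus cancels the term indexed by $X\setminus I$ in the second, so that $F(1)=0$.

By \eqref{tmult} and Lemma~\ref{liou}, $F$ vanishes for generic $x$ and all $t$. It therefore vanishes identically. \qed

\section{Proof of the Jimbo--Kojima conjecture}

\subsection{Preliminary remarks}

In conformal field theory, the non-local integrals of motion of Bazhanov, Lukyanov and Zamolodchikov \cite{BLZ} are the coefficients of the trace of the quantum KdV monodromy matrix. They are integrals of products of vertex operators with total charge zero. In the deformation introduced in \cite{FKSW1,FKSW2}, and carried over to types $D$ and $E$ in \cite{JK}, the vertex operators become the screening currents of a deformed $W$-algebra and the integrand acquires a kernel made of theta functions. The reduction of commutativity to an identity for these kernels is also due to those papers. We give it in full, since we need it for all affine diagrams.

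In this section $0<q<t<1$, and $t=q^\beta$. Let $\la$ lie in the complex span of the $\al_i$, and put
\begin{equation}\label{cla}
c_i=q_i^{-2}\,t^{2r_i(\al_i,\la)} .
\end{equation}
Let $Q^\vee=\sum_i\Z r_i\al_i$, and let $P^\vee\supseteq Q^\vee$ be the lattice dual to $\sum_i\Z\al_i$. Comparing Laurent coefficients in \eqref{Theta} shows that the series
\[
\sum_{\gamma\in\mu+Q^\vee}q^{(\gamma,\gamma)}\,t^{-2(\gamma,\la)}\prod_jz_j^{(\gamma,\al_j)},
\qquad \mu\in P^\vee/Q^\vee,
\]
form a basis of $\Theta_c$. In particular $\Theta_c\neq0$. Its dimension is $3$, $2$ and $1$ for $E_6^{(1)}$, $E_7^{(1)}$ and $E_8^{(1)}$, respectively.

\subsection{Screening currents}

Consider the Heisenberg algebra with generators $h_{i,k}$, where $0\leq i\leq l$ and $k\in\Z\setminus\{0\}$. For $k>0$ we set $[h_{i,k},h_{j,-k}]=B_{ij}(k)$, where
\[
B_{ii}(k)=-\frac{(t^k-t^{-k})(q_i^kt^{-k}+q_i^{-k}t^k)}{k\,(q_i^k-q_i^{-k})},\qquad
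B_{ij}(k)=\frac{e_{ij}\,(t^k-t^{-k})}{k\,(q_{ij}^k-q_{ij}^{-k})}\quad(i\neq j).
\]
All other pairs of generators commute. The algebra acts on the Fock space $\F=\C[h_{i,-k}:k>0]$, with $h_{i,k}1=0$ for $k>0$. We grade $\F$ by $\deg h_{i,-k}=k$.

Define
\[
V_i(z)=\exp\Bigl(\sum_{k>0}h_{i,-k}z^k\Bigr)\exp\Bigl(\sum_{k>0}h_{i,k}z^{-k}\Bigr),
\qquad V_X={:}\prod_{a\in X}V_{\bar a}(x_a){:},
\]
where the colons move all $h_{i,k}$ with $k>0$ to the right. A matrix element of $V_X$ from degree $k$ to degree $k'$ is a Laurent polynomial in the $x_a$, homogeneous of degree $k'-k$. We have
\begin{equation}\label{ope}
V_i(z)V_j(w)=\phi_{ij}(w/z)\,{:}V_i(z)V_j(w){:},
\end{equation}
where $\phi_{ij}(w)=\exp\sum_{k>0}B_{ij}(k)w^k$ is given by
\[
\phi_{ii}(w)=(1-w)\frac{(q_i^2w/t^2;q_i^2)_\infty}{(t^2w;q_i^2)_\infty},\qquad
\phi_{ij}(w)=\biggl(\frac{(q_{ij}tw;q_{ij}^2)_\infty}{(q_{ij}w/t;q_{ij}^2)_\infty}\biggr)^{e_{ij}}\quad(i\neq j).
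\]
These functions are related to \eqref{kappa} by the factorisation
\begin{equation}\label{fact}
\phi_{ij}(w)=\kappa_{ij}(tw)\,\psi_{ij}(w)\,\psi_{ij}(1/w),
\end{equation}
in which
\[
\psi_{ii}(w)=(w;q_i^2)_\infty(q_i^2w/t^2;q_i^2)_\infty,\qquad
\psi_{ij}(w)=(q_{ij}w/t;q_{ij}^2)_\infty^{-e_{ij}}\quad(i\neq j).
\]
Since $q<t<1$, all the $\phi_{ij}$ and $\psi_{ij}$ are holomorphic in a neighbourhood of the closed unit disc.

For each $\la$ let $\F_\la$ be a copy of $\F$. The \emph{screening current} $S_i(z)$ maps $\F_\la$ to $\F_{\la+\al_i}$ by
\[
S_i(z)=z^{\beta(\al_i,\la+\al_i/2)}\,V_i(z).
\]
If the diagram is the untwisted affine diagram of the Langlands dual of a simple Lie algebra $\g$, then $S_1,\dots,S_l$ are, up to normalisation, the screening currents $S_i^+$ of $W_{q,t}(\g)$ in \cite{FR}.

Let $X=\{1,\dots,d\}$ be coloured so that $\abs X=M\delta$. Then $\sum_a\al_{\bar a}=0$, so the product of the corresponding currents maps $\F_\la$ to itself. It equals
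\begin{equation}\label{prodS}
S_{\bar1}(x_1)\cdots S_{\bar d}(x_d)=Z(x)\,V_X\prod_{a<b}\phi_{\bar a\bar b}(x_b/x_a),
\end{equation}
where
\[
Z(x)=\prod_ax_a^{\beta(\al_{\bar a},\la)}\prod_{a<b}(x_a/x_b)^{\beta(\al_{\bar a},\al_{\bar b})/2}.
\]
Write $\abs X!=\prod_i(M\delta_i)!$, and let $dx$ be the Haar probability measure on the torus $\T^X$ where all $\abs{x_a}=1$. For $f\in\Theta_c$ the \emph{non-local integral of motion} is
\begin{equation}\label{Gdef}
G_M(f)=\frac1{\abs X!}\int_{\T^X}S_{\bar1}(x_1)\cdots S_{\bar d}(x_d)\,k_f(x)\,dx,
\qquad
k_f(x)=\frac{f(x_X)}{Z(x)\prod_{a<b}\kappa_{\bar a\bar b}(tx_b/x_a)} .
\end{equation}
The integral is taken matrix element by matrix element, and the integrand is single-valued because $Z(x)$ cancels. By \eqref{kshift}, the choice \eqref{cla} is the one that makes $k_f$ invariant under every shift $x_a\mapsto q_{\bar a}^2x_a$.

For simply-laced diagrams the kernel is usually written additively \cite{FKSW2,JK}. Put $q=\xi^r$, $t=\xi^{r-1}$, $x_a=\xi^{2u_a}$ and $[u]=\xi^{u^2/r-u}\theta(\xi^{2u};\xi^{2r})$. With $U=\sum_au_a\al_{\bar a}$ we have $\sum_{a<b}(\al_{\bar a},\al_{\bar b})(u_a-u_b)^2=-(U,U)$. Hence $k_f$ is a constant multiple of
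\[
\vartheta(U)\,\frac{\prod_{a<b,\ \bar a=\bar b}\,[u_a-u_b][u_a-u_b+1]}
{\prod_{a<b,\ \bar a\neq\bar b}\,[u_a-u_b+\frac12]^{e_{\bar a\bar b}}},
\qquad
\vartheta(U)=\xi^{(U,U)/r-2\beta(U,\la)}f(x_X).
\]

We shall work with the normally ordered form of \eqref{Gdef}. By \eqref{fact} and \eqref{prodS},
\begin{equation}\label{Gno}
G_M(f)=\frac1{\abs X!}\int_{\T^X}f(x_X)\,\Delta_X\,V_X\,dx,\qquad
\Delta_X=\prod_{\substack{a,b\in X\\ a\neq b}}\psi_{\bar a\bar b}(x_a/x_b).
\end{equation}
This integrand is continuous, and it is symmetric in the variables of each colour. The factor $f(x_X)\Delta_X$ is invariant under simultaneous rescaling of the $x_a$. Therefore $G_M(f)$ preserves each of the finite-dimensional graded components of $\F_\la$.

\subsection{Proof of Theorem~\ref{thmcon}}

We first write a product of integrals of motion as one integral.

\begin{prop}\label{prodprop}
Let $M_1,\dots,M_k\geq1$ and $f_1,\dots,f_k\in\Theta_c$, and let $\abs X=(M_1+\dots+M_k)\delta$. Then
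\[
G_{M_1}(f_1)\cdots G_{M_k}(f_k)=\frac1{\abs X!}\int_{\T^X}H(x)\,\Delta_X\,V_X\,dx,
\]
where
\begin{equation}\label{Hdef}
H(x)=\sum_{\substack{X=I_1\sqcup\dots\sqcup I_k\\ \abs{I_j}=M_j\delta}}\ \prod_{j}f_j(x_{I_j})
\prod_{j<j'}\ \prod_{\substack{a\in I_j\\ b\in I_{j'}}}\kappa_{\bar a\bar b}(tx_b/x_a).
\end{equation}
The function $H\Delta_X$ is continuous on $\T^X$.
\end{prop}

\begin{proof}
Fix one decomposition $X=I_1\sqcup\dots\sqcup I_k$ as in \eqref{Hdef}. By \eqref{ope},
\[
V_{I_1}\cdots V_{I_k}=V_X\prod_{j<j'}\ \prod_{a\in I_j,\ b\in I_{j'}}\phi_{\bar a\bar b}(x_b/x_a)
\]
as formal series. A matrix element of the left side is a sum over the degrees of the intermediate states. Its terms are the components of the right side that are homogeneous in each of the $k$ groups of variables. The Taylor series of the $\phi_{ij}$ converge absolutely on the unit circle, so this sum converges uniformly on $\T^X$.

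We may thus multiply by $\prod_jf_j(x_{I_j})\Delta_{I_j}/\abs{I_j}!$ and integrate term by term. By \eqref{Gno}, the left side becomes the product of the $G_{M_j}(f_j)$. On the right, \eqref{fact} gives
\[
\prod_j\Delta_{I_j}\prod_{j<j'}\prod_{a\in I_j,\ b\in I_{j'}}\phi_{\bar a\bar b}(x_b/x_a)
=\Delta_X\prod_{j<j'}\prod_{a\in I_j,\ b\in I_{j'}}\kappa_{\bar a\bar b}(tx_b/x_a),
\]
and the first of these two expressions is continuous on $\T^X$.

Finally, average the integrand over the $\abs X!$ colour-preserving permutations of $X$. They fix $\Delta_XV_X$, and they produce each decomposition in \eqref{Hdef} exactly $\prod_j\abs{I_j}!$ times.
\end{proof}

Apply the proposition with $k=2$ and $\abs X=(M+N)\delta$. By \eqref{Theta}, the factors $t^{\pm M\delta}$ and $t^{\pm N\delta}$ have no effect inside $f$ and $g$. The functions $H$ belonging to $G_M(f)G_N(g)$ and to $G_N(g)G_M(f)$ are therefore the two sides of Theorem~\ref{main} with $m=M\delta$ and $n=N\delta$. They are equal, and \eqref{comm} follows. \qed

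\medskip
If \eqref{Gno} is taken as the definition, the same proof applies for every $c$ and for complex parameters with $0<\abs q<\abs t<1$. The result is thus independent of the convention that relates $c$ to the weight $\la$.

\subsection{Proof of Theorem~\ref{thmind}}

For each $k$, the determinant $\det(B_{ij}(k))$ is a Laurent polynomial in $t$. It is non-zero, since its top-degree term comes from the diagonal alone. After excluding countably many $t$ we may assume that all these determinants are non-zero and that $\beta$ is irrational.

For a partition $\mu=(\mu_1\geq\mu_2\geq\cdots)$ put $G_\mu=G_{\mu_1}(f_{\mu_1})G_{\mu_2}(f_{\mu_2})\cdots$, and let $H_\mu$ be the corresponding function \eqref{Hdef}. For the empty partition both are $1$. Suppose that a finite sum $\sum_\mu\gamma_\mu G_\mu$ vanishes. We must show that every $\gamma_\mu$ is zero.

We first pass from operators to functions. For $k\neq0$ let $p_{j,k}=\sum_{\bar a=j}x_a^k$. For $k>0$,
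\[
[h_{i,k},V_X]=\sum_jB_{ij}(k)\,p_{j,k}\,V_X,\qquad
[V_X,h_{i,-k}]=\sum_jB_{ij}(k)\,p_{j,-k}\,V_X .
\]
Take repeated commutators of $\sum_\mu\gamma_\mu G_\mu$ with the $h_{i,k}$, and then the matrix element from degree $0$ to degree $0$. As the matrices $(B_{ij}(k))$ are invertible, we find that
\[
\sum_{N}\frac1{\abs{X_N}!}\int_{\T^{X_N}}\Phi\;\Delta_{X_N}\sum_{\mu\vdash N}\gamma_\mu H_\mu\;dx=0
\]
for every polynomial $\Phi$ in the $p_{j,k}$. Here $\abs{X_N}=N\delta$, and only finitely many $N$ occur.

Consider the disjoint union of these tori, each taken modulo colour-preserving permutations. The $p_{j,k}$ separate its points. Indeed, two finite atomic measures on the circle with the same Fourier coefficients for all $k\neq0$ differ by a multiple of Haar measure, and so are equal. The polynomials $\Phi$ are also closed under complex conjugation. The Stone--Weierstrass theorem, followed by analytic continuation, now gives
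\begin{equation}\label{Hrel}
\sum_{\mu\vdash N}\gamma_\mu H_\mu=0\qquad\text{for each }N.
\end{equation}

To separate the terms of \eqref{Hrel} we specialise to geometric progressions, a standard device for shuffle algebras (see \cite{FHHSY}). Multiply \eqref{Hrel} by
\[
\prod_{a\neq b,\ \bar a=\bar b}\theta(t^2x_b/x_a;q_{\bar a}^2).
\]
In the summand of $H_\mu$ indexed by $(I_1,I_2,\dots)$, the factor for $(a,b)$ cancels against \eqref{kii} exactly when $a$ lies in an earlier block than $b$. The only denominators left are of the form $\theta(x_a/x_b;q_{\bar a}^2)$.

Let $\nu$ be a partition of $N$. Divide the variables of each colour $i$ into strings, with $\delta_i$ strings of length $k$ for every column of $\nu$ of length $k$. Specialise each string to
\[
y,\ t^{-2}y,\ \dots,\ t^{2-2k}y,
\]
using independent generic values of $y$ for different strings. Since $\beta$ is irrational, no denominator vanishes. Also $\theta(t^2x_b/x_a;q_{\bar a}^2)$ vanishes exactly when $b$ immediately follows $a$ in a string.

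A summand can therefore survive only if the block index increases strictly along each string. In that case $I_1\cup\dots\cup I_j$ contains at most $\min(j,k)$ elements of a string of length $k$. Counting the elements of one colour gives
\[
\mu_1+\dots+\mu_j\leq\nu_1+\dots+\nu_j\qquad\text{for all }j,
\]
that is, $\mu\leq\nu$ in dominance order.

For $\mu=\nu$ all these inequalities are equalities, which forces the $j$th element of each string to lie in $I_j$. This one summand is non-zero for generic $y$. Its vanishing same-colour factors have all been cancelled, its factors $\kappa_{\bar a\bar b}$ with $\bar a\neq\bar b$ involve two different strings, and each $x_{I_j}$ ranges over all of $(\C^*)^{l+1}$ as the $y$ vary.

If some $\gamma_\mu$ in \eqref{Hrel} were non-zero, we could take $\nu$ minimal in dominance order with $\gamma_\nu\neq0$. The specialised sum would then have exactly one non-zero term, which is impossible. \qed

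\section{Elliptic difference operators}\label{secdiff}

\subsection{A commuting family for every affine diagram}

We return to arbitrary $0<\abs q<1$, $t\in\C^*$ and $c$. Define
\[
\omega_{ii}(z)=\frac1{\theta(z;q_i^2)},\qquad
\omega_{ij}(z)=\kappa_{ij}(z/t)\quad(i<j),\qquad
\omega_{ij}(z)=1\quad(i>j).
\]
In all three cases,
\begin{equation}\label{omom}
\omega_{ij}(1/w)\,\omega_{ji}(t^2w)=\kappa_{ij}(tw).
\end{equation}
Let $Y$ be any coloured set. For $I\subseteq Y$ let $T_I$ be the operator on meromorphic functions of $(x_a)_{a\in Y}$ that replaces $x_a$ by $t^{-2}x_a$ for all $a\in I$. For $f\in\Theta_c$ put
\[
D_M(f)=\sum_{\substack{I\subseteq Y\\ \abs I=M\delta}}f(x_I)
\prod_{\substack{a\in I\\ b\in Y\setminus I}}\omega_{\bar a\bar b}(x_a/x_b)\;T_I .
\]
Rational operators of this shape occur as monopole operators of quiver gauge theories \cite{BFN}.

\begin{thm}\label{thmdiff}
For all $M,N\geq1$ and $f,g\in\Theta_c$ we have $[D_M(f),D_N(g)]=0$.
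\end{thm}

\begin{proof}
A term of $D_M(f)D_N(g)$ is indexed by two subsets of $Y$. Write them as $L\sqcup I$ and $L\sqcup J$, where $L$ is their intersection, and put $X=I\sqcup J$ and $O=Y\setminus(L\cup X)$. The shift operator of this term is $T_L^2T_X$. Its coefficient is
\[
W\cdot f(x_Lx_I)\,g(t^{-2\abs L}x_Lx_J)
\prod_{a\in I,\ b\in J}\omega_{\bar a\bar b}(x_a/x_b)\,\omega_{\bar b\bar a}(t^2x_b/x_a),
\]
where
\[
W=\prod_{\substack{a\in L\\ b\in X}}\omega_{\bar a\bar b}(x_a/x_b)
\prod_{\substack{a\in X\\ b\in O}}\omega_{\bar a\bar b}(x_a/x_b)
\prod_{\substack{a\in L\\ b\in O}}\omega_{\bar a\bar b}(x_a/x_b)\,\omega_{\bar a\bar b}(t^{-2}x_a/x_b)
\]
depends only on $L$ and $X$.

Fix $L$ and $X$, and put $m=M\delta-\abs L$, $n=N\delta-\abs L$ and $y=t^{-\abs L}x_L$. By \eqref{Theta},
\[
f(x_Lx_I)=f(y\,t^{-m}x_I),\qquad g(t^{-2\abs L}x_Lx_J)=g(y\,t^{n}x_J).
\]
By \eqref{omom}, the sum of the coefficients over all $I$ is $W$ times the left side of Theorem~\ref{main} for the functions $f(yz)$ and $g(yz)$. The same computation for $D_N(g)D_M(f)$ gives $W$ times the right side. The theorem applies by \eqref{rescale}, so the two products agree.
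\end{proof}

\subsection{Relation to the identities of type $A$}

When the diagram is a cycle, there is room for one more parameter $s\in\C^*$. For $A_l^{(1)}$, read the nodes modulo $l+1$ and replace \eqref{kappa} by
\[
\kappa_{ij}(z)=\frac{\theta(qsz;q^2)^{\chi(j=i+1)}\,\theta(qz/s;q^2)^{\chi(j=i-1)}}
{\bigl(\theta(tz;q^2)\,\theta(t/z;q^2)\bigr)^{\chi(j=i)}},
\]
where $\chi$ is $1$ or $0$ according as its argument is true or false. Relation \eqref{ksym} still holds, so Steps~3 and~4 of Section~\ref{secproof} are unchanged. In Step~1 every term acquires the same additional factor
\[
s^{m_{i+1}-m_{i-1}}=s^{n_{i+1}-n_{i-1}} .
\]
In Step~2 the additional factor is $s$ raised to the power $\pm\sum_im_i(n_{i-1}-n_{i+1})$. This exponent is zero, because $m-n$ is a multiple of $(1,\dots,1)$. Theorem~\ref{main} therefore remains valid. For $l=1$ and $m,n\in\Z\delta$ it is the symmetry of \eqref{A1}.

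The argument also covers $l=0$, a single node with a loop. Here $A_{00}=0$, the functions $f$ and $g$ are constants, and the exponent in \eqref{tmult} becomes $D=2mn$. With $p=q^2$, $u=qst$ and $v=t/(qs)$ we have
\[
\kappa_{00}(tw)=\frac1v\,\frac{\theta(uw)\theta(vw)}{\theta(w)\theta(uvw)} .
\]
Up to the constant $1/v$, this is the pair interaction of \cite{R} and \cite{LSW}, and Theorem~\ref{main} reduces to \eqref{Ru}.

In type $A$ the non-local integrals of motion are also known to commute with the local ones, and with those built from the second set of screening currents \cite{FKSW2,KS}. We have not treated the analogous relations for other diagrams, and we do not claim that the $G_M(f)$ generate a maximal commutative algebra.

\end{document}
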